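\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\def\Id{\text{\rm Id}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal H\"older continuity of Oseledets splittings without norm continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For semi-invertible quasi-compact cocycles on a separable Banach space, we prove that the Oseledets subspaces are H\"older continuous on compact sets of arbitrarily large measure, assuming H\"older bounds for the cocycle only on a dense set of vectors. H\"older bounds for matrix coefficients alone give H\"older continuity of the matrix coefficients of the Oseledets projections. We find the exact range of H\"older exponents for all values of the parameters. The results apply to transfer operator cocycles that are nowhere continuous in the operator norm. We also show that the subspace with exponent $-\infty$ of an analytic compact cocycle can be discontinuous on every set of positive measure.
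\end{abstract}

\maketitle

\section{Introduction}

The multiplicative ergodic theorem of Oseledets~\cite{O} sorts vectors by their growth rates under a stationary product of matrices. Froyland, Lloyd and Quas~\cite{FLQ,FLQ2} found that invertibility of the base is enough to produce an equivariant splitting. This made the theorem applicable to transfer operators, which are rarely invertible. We shall use a version due to Gonz\'alez-Tokman and Quas.

Let $(X,\rho)$ be a Borel subset of a separable complete metric space, and let $f\colon X\to X$ be a Borel bijection preserving an ergodic probability measure $\mu$. Let $\cB$ be a separable Banach space, taken to be real for ease of notation. Suppose that $A\colon X\to L(\cB)$ is strongly measurable and that
\begin{equation}\label{int}
\int_X\log^+\|A(x)\|\,d\mu(x)<\infty .
\end{equation}
Put $\cA(x,n)=A(f^{n-1}x)\cdots A(x)$ and $\cA(x,0)=\Id$. Denote by $\lambda_1$ and $\kappa$ the almost sure exponential growth rates of the norm and of the measure of noncompactness of $\cA(x,n)$. The cocycle is \emph{quasi-compact} if $\kappa<\lambda_1$, and we assume this throughout.

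\begin{theorem}[{\cite[Theorems 2.8, 2.10 and Lemma 2.12]{GTQ}}]\label{met}
There are numbers $\lambda_1>\lambda_2>\cdots$, all greater than $\kappa$, which converge to $\kappa$ if there are infinitely many. If there are only $q$ of them, put $\lambda_{q+1}=\kappa$. On an invariant set of full measure there are measurable splittings
\begin{equation}\label{split}
\cB=E_1(x)\oplus\cdots\oplus E_i(x)\oplus F_{i+1}(x)\qquad(\lambda_i>\kappa)
\end{equation}
with the following properties. The space $E_i(x)$ has constant finite dimension, $A(x)E_i(x)=E_i(fx)$, and $\frac1n\log\|\cA(x,n)v\|\to\lambda_i$ for $v\in E_i(x)\setminus\{0\}$. The space $F_{i+1}(x)$ is closed and consists of the vectors with $\limsup\frac1n\log\|\cA(x,n)v\|\le\lambda_{i+1}$.
\end{theorem}

We write $P_i(x)$ for the projection onto $E_1(x)\oplus\cdots\oplus E_i(x)$ along $F_{i+1}(x)$, and call it an \emph{Oseledets projection}.

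For a H\"older generator over a bi-Lipschitz base, the splitting is better than measurable. Building on work of Brin~\cite{B}, Ara\'ujo, Bufetov and Filip~\cite{ABF} showed that for invertible matrices it is H\"older continuous on compact sets of arbitrarily large measure. Dragi\v cevi\'c and Froyland~\cite[Theorems 5 and 6]{DF} proved this for noninvertible matrices and for compact operators on Hilbert spaces. Luo and Zhao~\cite{LZ} treated invertible quasi-compact cocycles on Banach spaces, as well as the spaces $F_{i+1}$ of noninvertible ones.

All of these results require $A$ to be H\"older continuous in the operator norm. This excludes most transfer operator cocycles, whose Oseledets spaces describe coherent structures and are a principal motivation for~\cite{DF}. For example, the transfer operator $\cL_x$ of $z\mapsto 2z+x$ on $\R/\Z$ sends $e^{4\pi ikz}$ to $e^{2\pi ik(z-x)}$. Hence $\|\cL_x-\cL_y\|\ge2^{-s}$ on the Sobolev space $H^s$, $s\ge 0$, whenever $x\ne y$. Accordingly, the application in~\cite{DF} is to matrix discretisations.

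For a single operator, the theory of Keller and Liverani~\cite{KL} replaces norm continuity by a Lasota--Yorke inequality and continuity from a strong to a weak norm. Crimmins~\cite{C} extended that theory to perturbations of cocycles with uniformly hyperbolic splittings. Regularity of equivariant measures in the base point is studied, also under uniform assumptions, in~\cite{DH}.

Our aim is to remove norm continuity from the theorem of~\cite{DF} and to find the best exponent. We need neither a Lasota--Yorke inequality nor any uniformity of the splitting. Suppose that orbits of $f$ separate at exponential rate at most $\chi$. Suppose also that, for a dense set of vectors $v$, the map $x\mapsto\cA(x,n)v$ is $\nu$-H\"older in the $n$th Bowen metric, with a constant growing at exponential rate at most $\omega$. Theorem~\ref{main} shows that $E_1\oplus\cdots\oplus E_i$ is then $\beta$-H\"older on compact sets of arbitrarily large measure for every $\beta$ smaller than
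\begin{equation}\label{beta}
\beta_i=\min\left\{\frac{\lambda_i-\lambda_{i+1}}{\chi},\ \frac{\nu(\lambda_i-\kappa)}{\omega+\nu\chi-\kappa}\right\}.
\end{equation}
The first entry is read as $+\infty$ if $\chi=0$ or $\lambda_{i+1}=-\infty$, and the second as $\nu$ if $\kappa=-\infty$. The same holds for $E_i$ when $\beta<\min\{\beta_{i-1},\beta_i\}$, where $\beta_0=\infty$. If only the scalar functions $\ell(\cA(x,n)v)$ are controlled, we obtain the same exponent for $\ell(P_i(x)v)$. If both the cocycle and its adjoint are controlled on test vectors, we obtain it for $P_i$ in the operator norm. By Theorem~\ref{sharp}, these conclusions can fail at $\beta=\beta_i$, whatever the values of the parameters.

The first entry in~\eqref{beta} is the nonuniform form of the bunching ratio of invariant section theory~\cite{HPS}. For $\chi=0$ the second has the form of the Keller--Liverani exponent. Both are at least $\nu(\lambda_i-\lambda_{i+1})/(\omega+\nu\chi-\lambda_{i+1})$, which is what Brin's argument gives under norm continuity.

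From Brin we keep the idea of comparing two orbits for a time proportional to $\log(1/\rho(x,y))$. His argument applies $\cA(x,n)-\cA(y,n)$ to Oseledets vectors, about which our hypotheses say nothing. We instead recover the projections from finitely many matrix coefficients, observed over a chain of overlapping time windows. An exact identity, \eqref{key} below, makes the errors add along the chain.

Section~\ref{transfer} contains the applications to transfer operators. In Section~\ref{compact} we settle, in the negative, the case of the space $E_\infty$ left open in~\cite[Section 5]{DF}.

\section{Semi-invertible cocycles and weak H\"older conditions}

We say that $f$ \emph{has rate} $\chi\ge0$ if for every $\epsilon>0$ there is a measurable function $H\colon X\to[1,\infty)$ such that
\begin{equation}\label{rate}
\rho(f^nx,f^ny)\le H(x)H(y)e^{(\chi+\epsilon)|n|}\rho(x,y)
\end{equation}
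for all $n\in\Z$ and all $x,y$ in a set of full measure. This holds if $f$ and $f^{-1}$ are $e^\chi$-Lipschitz. By Birkhoff's theorem it also holds, with $\chi=2\int g\,d\mu$, if $\rho(f^{\pm1}x,f^{\pm1}y)\le e^{g(x)+g(y)}\rho(x,y)$ for an integrable $g\ge0$. In particular, $f$ need not be continuous.

Let $\rho_n(x,y)=\max_{0\le m\le n}\rho(f^mx,f^my)$, and fix $\nu\in(0,1]$ and $\omega\ge\lambda_1$. We call the cocycle \emph{H\"older for a family of seminorms} on $L(\cB)$ if for every $\epsilon>0$ there are a measurable $H\colon X\to[1,\infty)$ and a set of full measure such that each seminorm $p$ in the family satisfies
\begin{equation}\label{hol}
p\big(\cA(x,n)-\cA(y,n)\big)\le C_{p,\epsilon}H(x)H(y)e^{(\omega+\epsilon)n}\rho_n(x,y)^\nu
\end{equation}
for all $x,y$ in that set and all $n\ge0$. Let $\cV\subset\cB$ be a dense linear subspace, and let $\cF\subset\cB^*$ be a linear subspace that separates points. We consider three conditions, namely that the cocycle is H\"older for the seminorms
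\begin{itemize}
\item[(W)] $p(B)=|\ell(Bv)|$, where $v\in\cV$ and $\ell\in\cF$;
\item[(S)] $p(B)=\|Bv\|$, where $v\in\cV$;
\item[(S$^*$)] $p(B)=\|B^*\ell\|$, where $\ell\in\cF$.
\end{itemize}
No uniformity of $C_{p,\epsilon}$ in $v$ or $\ell$ is required. These conditions can often be checked on the generator.

\begin{lemma}\label{gen}
\begin{enumerate}
\item If $A$ is $\nu$-H\"older in the operator norm, then {\rm(S)} and {\rm(S$^*$)} hold with $\omega=\lambda_1$.
\item Let $\cB^+$ be a Banach space continuously and densely embedded in $\cB$. Suppose that every $A(x)$ has norm at most $e^\omega$ on $\cB^+$ and on $\cB$, and that $A\colon X\to L(\cB^+,\cB)$ is $\nu$-H\"older. Then {\rm(S)} holds with $\cV=\cB^+$.
\item Let $\cB$ be continuously embedded in a Banach space $\cB^-$. Suppose that every $A(x)$ has norm at most $e^\omega$ on $\cB$ and on $\cB^-$, and that $A\colon X\to L(\cB,\cB^-)$ is $\nu$-H\"older. Then {\rm(S$^*$)} holds with $\cF=(\cB^-)^*|_{\cB}$.
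\end{enumerate}
\end{lemma}

\begin{proof}
Statements (2) and (3) follow at once from
\begin{equation}\label{tel}
\cA(x,n)-\cA(y,n)=\sum_{m=0}^{n-1}\cA(f^{m+1}x,n-m-1)\big(A(f^mx)-A(f^my)\big)\cA(y,m).
\end{equation}
For (1), let $D(x)=\sup_{n\ge0}e^{-(\lambda_1+\epsilon)n}\|\cA(x,n)\|$. By~\eqref{int}, the function $\log D-\log D\circ f$ has an integrable upper bound. This implies $\frac1m\log D(f^mx)\to0$ almost everywhere; see the proof of~\cite[Lemma 3]{DF}. Thus $H(x)=\sup_{m\ge0}e^{-\epsilon m}D(f^mx)$ is finite almost everywhere. Each term in~\eqref{tel} has norm at most $CH(x)H(y)e^{(\lambda_1+2\epsilon)n}\rho_n(x,y)^\nu$, and $\epsilon$ is arbitrary.
\end{proof}

The projections $P_i$ are strongly measurable. Indeed, $P_i(x)v$ is the unique $w\in E_1(x)\oplus\cdots\oplus E_i(x)$ for which $v-w$ grows at rate at most $\lambda_{i+1}$, so $x\mapsto P_i(x)v$ has a Borel graph over a set of full measure. We need only the following standard growth bounds.

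\begin{lemma}\label{growth}
Let $\lambda<\lambda_i$ and $\tau>\lambda_{i+1}$ be real numbers. There is a measurable, almost everywhere finite function $C$ such that, for all $n\ge0$ and $w\in\ran P_i(x)$,
\[
\|\cA(x,n)w\|\ge C(x)^{-1}e^{\lambda n}\|w\|\quad\text{and}\quad\|\cA(x,n)(\Id-P_i(x))\|\le C(x)e^{\tau n}.
\]
\end{lemma}

\begin{proof}
The second bound follows from Theorem~\ref{met} and the uniform boundedness principle. For the first, choose a measurable basis of $\ran P_i(x)$ consisting of unit vectors, each at distance at least $1/2$ from the span of its predecessors. In these bases the restricted cocycle is a matrix cocycle satisfying~\eqref{int}, with smallest exponent $\lambda_i$. By the finite-dimensional Oseledets theorem, its smallest singular value grows at rate $\lambda_i$. The best constants are measurable because $\cB$ is separable.
\end{proof}

\section{Finite families of test vectors and functionals}

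An Oseledets projection has finite rank, so it can be observed through finitely many elements of $\cV$ and $\cF$. The next lemma says that a single choice serves for most base points. Identity~\eqref{skel} is the algebraic fact behind the skeleton decomposition of a matrix; see, for example,~\cite{GTZ}.

\begin{lemma}\label{frame}
Let $\Pi=P_j$ have rank $k$, and let $\delta>0$. There are a linear map $V\colon\R^k\to\cV$ and a map $L\colon\cB\to\R^k$ with components in $\cF$ such that the matrix $J(x)=L\Pi(x)V$ is invertible on a set of measure greater than $1-\delta$. On this set the operator $W(x)=VJ(x)^{-1}L$ satisfies
\begin{equation}\label{skel}
\Pi(x)W(x)\Pi(x)=\Pi(x).
\end{equation}
\end{lemma}

\begin{proof}
Choose a sequence $(v_b)$ in $\cV$ that is dense in $\cB$. The open sets $\{\ell\ne0\}$, $\ell\in\cF$, cover the separable metric space $\cB\setminus\{0\}$, so some sequence $(\ell_a)$ in $\cF$ separates points. For almost every $x$, the matrix $J_n(x)=(\ell_a(\Pi(x)v_b))_{a,b\le n}$ therefore has rank $k$ for all large $n$. Fix $n$ such that this holds on a set $X'$ of measure greater than $1-\delta$.

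For $x\in X'$, the polynomial $(B,B')\mapsto\det(BJ_n(x)B')$ on $\R^{k\times n}\times\R^{n\times k}$ is not identically zero, so its zero set is Lebesgue null. By Fubini's theorem, some pair $(B,B')$ gives a nonzero determinant for almost every $x\in X'$. Let $L=B(\ell_1,\ldots,\ell_n)^{\mathsf T}$ and $V=(v_1,\ldots,v_n)B'$.

If $J(x)$ is invertible, then $\Pi(x)V$ maps $\R^k$ onto $\ran\Pi(x)$. Since $\Pi(x)W(x)\Pi(x)V=\Pi(x)V$, we obtain~\eqref{skel}.
\end{proof}

We have no control of $\|J^{-1}\|$ along whole orbits. We shall use it only at times when both of the orbits being compared lie in a good set.

\begin{lemma}\label{times}
Let $0<\delta\le1/2$ and $\mu(G)>1-\delta$. There is a compact set $\Lambda\subset G$ with $\mu(\Lambda)>1-\delta$ and the following property. For each $\eta\in(0,1)$ there is $T_0$ such that, if $T\ge T_0$ and $x,y\in\Lambda$, then every interval of length $\eta T$ in $[-2T,2T]$ contains an integer $n$ with $f^nx\in G$ and $f^ny\in G$.
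\end{lemma}

\begin{proof}
By the theorems of Birkhoff and Egorov and by inner regularity, there is a compact $\Lambda\subset G$ of measure greater than $1-\delta$ on which the forward and backward averages of $1_G$ converge uniformly. The number of integers $n\in I$ with $f^nx\in G$ is then $\mu(G)|I|+o(T)$, uniformly over $x\in\Lambda$ and intervals $I\subset[-2T,2T]$. When $|I|=\eta T$ and $T$ is large, this is more than half of the integers in $I$. The same is true for $y$.
\end{proof}

\section{H\"older continuity of Oseledets projections}

We measure the distance between closed subspaces by the gap
\[
d(E,E')=\max\Big\{\sup_{v\in E,\,\|v\|\le1}\dist(v,E'),\ \sup_{v\in E',\,\|v\|\le1}\dist(v,E)\Big\}.
\]
The following is our main result.

\begin{theorem}\label{main}
Let $\cA$ be a quasi-compact cocycle satisfying~\eqref{int} over a map $f$ of rate $\chi$. Let $\lambda_i>\kappa$, let $0<\beta<\beta_i$ with $\beta_i$ as in~\eqref{beta}, and let $\delta>0$. In each of the following cases there is a compact set $\Lambda\subset X$ with $\mu(\Lambda)>1-\delta$ on which all of the listed functions of $x$ are $\beta$-H\"older continuous.
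\begin{enumerate}
\item Under {\rm(W)}: $\ell(P_i(x)v)$, for all $v\in\cV$ and $\ell\in\cF$.
\item Under {\rm(S)}: $P_i(x)v$ for all $v\in\cV$, the space $E_1(x)\oplus\cdots\oplus E_i(x)$ and, if also $\beta<\beta_{i-1}$, the space $E_i(x)$.
\item Under {\rm(S$^*$)}: $P_i(x)^*\ell$ for all $\ell\in\cF$, and the space $F_{i+1}(x)$.
\item Under {\rm(S)} and {\rm(S$^*$)}: $P_i(x)$, in the operator norm.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (2) put $\cF=\cB^*$, and in case (3) put $\cV=\cB$. Then (W) holds in all four cases. We may assume that $\delta\le1/2$.

\medskip
\textsl{Step 1 -- Choice of the rates and of $\Lambda$:}
The numbers $\lambda_{j+1}$ either reach $\kappa$ or converge to it. Since $\beta<\beta_i$, we can choose $j\ge i$ with $\lambda_j>\kappa$, and real numbers
\[
\lambda<\lambda_i,\qquad \tau\in(\lambda_{i+1},\lambda),\qquad\sigma\in(\lambda_{j+1},\lambda),\qquad\bar\chi>\chi,\qquad\bar\omega>\omega,
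\]
such that
\begin{equation}\label{gamma}
\gamma:=\min\left\{\frac{\lambda-\tau}{\bar\chi},\ \frac{\nu(\lambda-\sigma)}{\bar\omega+\nu\bar\chi-\sigma}\right\}>\beta .
\end{equation}
Put $\Pi=P_j$, and let $V,L,J,W$ be given by Lemma~\ref{frame}. By Lemma~\ref{growth}, there are $K\ge1$ and a Borel set $G$ with $\mu(G)>1-\delta$, contained in the invariant set of Theorem~\ref{met}, with the following properties. On $G$, the norms of $P_i$, $\Pi$ and $J^{-1}$ are at most $K$. For points of $G$, inequalities~\eqref{rate} and~\eqref{hol} hold with the rates $\bar\chi$ and $\bar\omega$ and with $K$ in place of $H$. Finally, for $z\in G$, $n\ge0$ and $w\in\ran P_i(z)$,
\begin{equation}\label{G}
\begin{gathered}
\|\cA(z,n)w\|\ge K^{-1}e^{\lambda n}\|w\|,\\
\|\cA(z,n)(\Pi(z)-P_i(z))\|\le Ke^{\tau n},\qquad
\|\cA(z,n)(\Id-\Pi(z))\|\le Ke^{\sigma n}.
\end{gathered}
\end{equation}
Let $\Lambda\subset G$ be given by Lemma~\ref{times}.

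Fix $\eta\in(0,1)$, to be specified in Step 5. Take distinct $x,y\in\Lambda$ and write $\rho(x,y)=e^{-r}$. The quantities to be estimated are bounded on $\Lambda$, so we may assume that $r$ is large. Set
\[
T=\frac r{\bar\chi},\qquad N=\frac{\nu r}{\bar\omega+\nu\bar\chi-\sigma}.
\]
Then $0<N\le T$ because $\bar\omega>\sigma$, and~\eqref{gamma} gives
\begin{equation}\label{NT}
(\lambda-\tau)T\ge\gamma r,\qquad(\lambda-\sigma)N\ge\gamma r .
\end{equation}
Below, $C$ denotes constants independent of $x$ and $y$. They may depend on $\eta$ and on the test vector or functional under consideration. We write $\alpha\lesssim\alpha'$ if $\alpha\le Ce^{c\eta r}\alpha'$, where $c$ depends only on $\nu,\lambda,\tau,\sigma,\bar\chi,\bar\omega$.

Call an integer $n$ \emph{good} if $f^nx\in G$ and $f^ny\in G$. Note that $0$ is good. For $u\in[-T,T]$, let $u^-$ be the largest good integer not exceeding $u$, and let $u^+$ be the smallest good integer not less than $u$. By Lemma~\ref{times}, $|u^\pm-u|\le\eta T$.

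\medskip
\textsl{Step 2 -- An identity comparing the two orbits:}
For integers $s\le t$, the operator $\cA(f^sx,t-s)$ restricts to an isomorphism from $\ran\Pi(f^sx)$ onto $\ran\Pi(f^tx)$. Define
\[
\Phi(t,s)=\cA(f^sx,t-s)\Pi(f^sx),\qquad
\Phi(s,t)=\big(\cA(f^sx,t-s)|_{\ran\Pi(f^sx)}\big)^{-1}\Pi(f^tx).
\]
Then $\Phi(u,t)\Phi(t,s)=\Phi(u,s)$ for all integers $s,t,u$, and $\Phi(t,t)=\Pi(f^tx)$. Abbreviate
\[
P=P_i(x),\qquad Q=\Pi(x)-P_i(x),\qquad W_t=W(f^tx)\quad(t\text{ good}).
\]
A prime will denote the same object for $y$. By~\eqref{G} and the equivariance of the projections, for good $s$ and $t$ we have
\begin{equation}\label{four}
\begin{aligned}
\|P\Phi(0,t)\|&\le Ce^{-\lambda t}\quad(t\ge0),&\qquad\|Q\Phi(0,t)\|&\le Ce^{-\tau t}\quad(t\le0),\\
\|\Phi'(s,0)P'\|&\le Ce^{\lambda s}\quad(s\le0),&\|\Phi'(s,0)Q'\|&\le Ce^{\tau s}\quad(s\ge0).
\end{aligned}
\end{equation}
For good $s\le t$, put
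\[
\Delta(t,s)=\cA(f^sx,t-s)-\cA(f^sy,t-s),\qquad D(t,s)=\Phi(t,s)-\Phi'(t,s).
\]
The last inequality in~\eqref{G} gives
\begin{equation}\label{trunc}
\|D(t,s)-\Delta(t,s)\|\le2Ke^{\sigma(t-s)}.
\end{equation}
We now introduce, for good $s$ and $t$, the operators
\[
Y_s=\Phi(0,s)W'_s\Phi'(s,0),\qquad Z_t=\Phi(0,t)W_t\Phi'(t,0).
\]
By~\eqref{skel}, we have $\Phi(0,t)W_t\Phi(t,s)=\Phi(0,s)$ and $\Phi'(t,s)W'_s\Phi'(s,0)=\Phi'(t,0)$. Therefore, for good $s\le t$,
\begin{equation}\label{key}
Y_s-Z_t=\Phi(0,t)\,W_t\,D(t,s)\,W'_s\,\Phi'(s,0).
\end{equation}
Since $W=VJ^{-1}L$, the right-hand side involves $D(t,s)$ only through the matrix $LD(t,s)V$.

\medskip
\textsl{Step 3 -- Estimates for a single window:}
Consider the convex function
\[
\psi(s,t)=(\bar\omega-\sigma)(t-s)+\nu\bar\chi\max\{|s|,|t|\}-\nu r
\]
on $\R^2$. For good $s\le t$, \eqref{rate} gives $\rho_{t-s}(f^sx,f^sy)\le K^2e^{\bar\chi\max\{|s|,|t|\}-r}$. Hence every seminorm $p$ for which~\eqref{hol} is assumed satisfies
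\[
p(\Delta(t,s))\le Ce^{\sigma(t-s)+\psi(s,t)}.
\]
The function $\psi$ vanishes at the four points
\[
(-T,-T),\qquad(-N,0),\qquad(0,N),\qquad(T,T).
\]
Let $\Gamma_-$, $\Gamma_0$ and $\Gamma_+$ be the segments joining consecutive points of this list. By convexity, $\psi\le0$ on each of them. They lie in the regions $s\le t\le0$, $s\le0\le t$ and $0\le s\le t$, respectively.

Call a pair $(s,t)$ of good integers \emph{admissible} for one of these segments if it lies in the corresponding region and is within $2\eta T$ of the segment in the maximum norm. For every admissible pair,
\begin{equation}\label{window}
p(\Delta(t,s))\lesssim e^{\sigma(t-s)}.
\end{equation}
We apply this, using (W), to the entries of $L\Delta(t,s)V$. Together with~\eqref{trunc}, it gives $\|W_tD(t,s)W'_s\|\lesssim e^{\sigma(t-s)}$. By~\eqref{four} and~\eqref{key}, admissible pairs thus satisfy
\begin{equation}\label{blocks}
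\begin{aligned}
\|Q(Y_s-Z_t)P'\|&\lesssim e^{-\tau t+\sigma(t-s)+\lambda s}&&\text{for }\Gamma_-,\\
\|P(Y_s-Z_t)P'\|&\lesssim e^{-\lambda t+\sigma(t-s)+\lambda s}&&\text{for }\Gamma_0,\\
\|P(Y_s-Z_t)Q'\|&\lesssim e^{-\lambda t+\sigma(t-s)+\tau s}&&\text{for }\Gamma_+.
\end{aligned}
\end{equation}
Each exponent is affine in $(s,t)$. At either endpoint of the relevant segment it equals $-(\lambda-\sigma)N$ or $-(\lambda-\tau)T$. By~\eqref{NT}, all three left-hand sides are $\lesssim e^{-\gamma r}$.

\medskip
\textsl{Step 4 -- Summation along the segments:}
Divide one of the segments into $m=\lceil1/\eta\rceil$ equal parts by points $(a_l,b_l)$, $0\le l\le m$, ordered as in the list above. Both coordinates are nondecreasing in $l$, with increments at most $\eta T$. Put $s_l=a_l^-$ and $t_l=b_l^+$. Since $0$ is good, rounding does not take us out of the region of the segment. So all of the pairs $(s_l,t_l)$ and $(s_l,t_{l+1})$ are admissible.

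Step 3 therefore applies to any two consecutive terms of the sequence
\[
Z_{t_0},\ Y_{s_0},\ Z_{t_1},\ Y_{s_1},\ \ldots,\ Z_{t_m},\ Y_{s_m},
\]
whose length depends only on $\eta$. Write $a=(-N)^-$ and $b=N^+$. Summing along $\Gamma_-$, $\Gamma_0$ and $\Gamma_+$ in turn, we obtain
\[
\|Q(Y_a-Y_{(-T)^-})P'\|+\|P(Z_b-Y_a)P'\|+\|P(Z_b-Z_{T^+})Q'\|\lesssim e^{-\gamma r}.
\]
The terms at the two outer ends are small by~\eqref{four} and~\eqref{NT}:
\[
\|QY_{(-T)^-}P'\|+\|PZ_{T^+}Q'\|\le Ce^{-(\lambda-\tau)T}\le Ce^{-\gamma r}.
\]
Since $Z_b=Z_b(P'+Q')$ and $Y_a=(P+Q)Y_a$, we have
\[
PZ_b-Y_aP'=P(Z_b-Y_a)P'+PZ_bQ'-QY_aP'.
\]
It follows that
\begin{equation}\label{middle}
\|PZ_b-Y_aP'\|\lesssim e^{-\gamma r}.
\end{equation}

\medskip
\textsl{Step 5 -- H\"older continuity of the projections:}
Another use of~\eqref{skel} gives
\[
P-PZ_b=P\Phi(0,b)W_bD(b,0),\qquad Y_aP'-P'=D(0,a)W'_a\Phi'(a,0)P'.
\]
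Set
\[
R_1=P\Phi(0,b)VJ(f^bx)^{-1},\qquad R_2=J(f^ay)^{-1}L\Phi'(a,0)P'.
\]
By~\eqref{four}, both have norm at most $Ce^{-\lambda N}$. We add the two identities to $PZ_b-Y_aP'$ and replace $D$ by $\Delta$. Using~\eqref{NT}, \eqref{trunc} and~\eqref{middle}, we find that
\begin{equation}\label{final}
P-P'=R_0+R_1L\Delta(b,0)+\Delta(0,a)VR_2,\qquad\|R_0\|\lesssim e^{-\gamma r}.
\end{equation}
The pairs $(s,t)=(0,b)$ and $(s,t)=(a,0)$ are admissible. By~\eqref{window}, for $v\in\cV$ and $\ell\in\cF$,
\begin{align*}
\|L\Delta(b,0)v\|+\|\ell\circ\Delta(0,a)V\|&\lesssim e^{\sigma N}&&\text{under (W)},\\
\|\Delta(0,a)V\|&\lesssim e^{\sigma N}&&\text{under (S)},\\
\|L\Delta(b,0)\|&\lesssim e^{\sigma N}&&\text{under (S$^*$)}.
\end{align*}
We insert these bounds into~\eqref{final} and use~\eqref{NT}. In cases (1)--(4) respectively, the quantities
\[
|\ell((P-P')v)|,\qquad\|(P-P')v\|,\qquad\|(P-P')^*\ell\|,\qquad\|P-P'\|
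\]
are then at most $Ce^{-(\gamma-c\eta)r}$. Since $c$ does not depend on $\eta$, we may take $c\eta<\gamma-\beta$. The bound is then at most $C\rho(x,y)^\beta$.

\medskip
\textsl{Step 6 -- H\"older continuity of the subspaces:}
In case (2), let $R=P_i$ or $R=P_i-P_{i-1}$, where $P_0=0$. For the latter choice and $i>1$, we replace $\Lambda$ by the intersection of the sets obtained for $i$ and $i-1$ with $\delta/2$ in place of $\delta$. Then $x\mapsto R(x)V$ is $\beta$-H\"older on $\Lambda$. If $w\in\ran R(x)$, then $w=R(x)W(x)w$ by~\eqref{skel}. Hence
\[
\dist(w,\ran R(y))\le\|(R(x)-R(y))V\|\,\|J(x)^{-1}Lw\|\le C\rho(x,y)^\beta\|w\|.
\]
In case (3), the map $x\mapsto LP_i(x)$ is $\beta$-H\"older on $\Lambda$. For $w\in F_{i+1}(x)$, \eqref{skel} gives
\[
\dist(w,F_{i+1}(y))\le\|P_i(y)w\|=\|\Pi(y)W(y)(P_i(y)-P_i(x))w\|\le C\rho(x,y)^\beta\|w\|.
\]
Exchanging $x$ and $y$ completes the proof.
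\end{proof}

By Lemma~\ref{gen}(1), Theorem~\ref{main} contains the H\"older continuity statements of~\cite{DF} for bi-Lipschitz bases. Separability is no restriction there. For a norm continuous family of compact operators on a Hilbert space, the ranges of all $A(x)$ and $A(x)^*$ span a separable subspace, and every $A(x)$ vanishes on its orthogonal complement.

\section{Optimality of the exponent}

We now show that the range $\beta<\beta_i$ is exact, even under the strongest of our hypotheses.

\begin{theorem}\label{sharp}
Let $\nu\in(0,1]$, $\chi\ge0$ and $\omega\ge\lambda_1>\cdots>\lambda_i>\lambda_{i+1}\ge\kappa\ge-\infty$. There are an ergodic bi-Lipschitz map of rate $\chi$ on a compact metric space, and a bounded, strongly continuous generator on a separable Hilbert space, with the following properties.
\begin{enumerate}
\item The cocycle has the given $\lambda_1,\ldots,\lambda_{i+1}$ and $\kappa$, and it satisfies {\rm(S)} and {\rm(S$^*$)} with the given $\nu$ and $\omega$.
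\item For some $v\in\cV$ and $\ell\in\cB^*$, none of $\ell(P_i(x)v)$, $E_i(x)$ and $E_1(x)\oplus\cdots\oplus E_i(x)$ is $\beta_i$-H\"older on any set of positive measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\lambda=\lambda_i$, and let $\theta$ be the second entry in~\eqref{beta}. We shall construct a cocycle with simple top exponent $\lambda$. Its top Oseledets projection will have the form $\langle\cdot,e_0\rangle w(x)$, where $w$ is bounded and $\langle w(x),e_0\rangle=1$, and some $\ell(w(x))$ will fail to be $\beta_i$-H\"older on every set of positive measure. Since $\|w(x)-w(y)\|\le Cd(\R w(x),\R w(y))$, the same is then true of the top Oseledets space. The theorem follows by taking $v=e_0$ and forming the orthogonal sum with a constant diagonal operator. The entries of that operator are $e^{\lambda_l}$ for $l<i$ and $l=i+1$, together with $e^\kappa$ repeated infinitely often.

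\medskip
\textsl{Step 1 -- The base:}
For $n\ge0$, put $B_n=e^{\kappa n}$ if $\kappa>-\infty$, and $B_n=e^{\lambda n}/n!$ otherwise. Let
\[
h_n=e^{-\lambda n}B_n,\qquad c_n=e^{\omega n}/B_n .
\]
The sequence $(h_n)$ is summable. The sequence $(c_n)$ is nondecreasing, with $c_0=1$ and $\log c_n=o(n^2)$. Moreover,
\begin{equation}\label{hc}
\big(e^{-\chi n}c_n^{-1/\nu}\big)^\theta\le h_n .
\end{equation}
For finite $\kappa$ this is an equality. For $\kappa=-\infty$ it follows from $\theta=\nu$ and $\omega\ge\lambda$.

If $\chi>0$, let $f$ be the left shift on $X=\{-1,1\}^\Z$, with
\[
\rho(x,y)=\max\big\{e^{-\chi|m|-\sqrt{|m|}}:x_m\ne y_m\big\}\qquad(x\ne y).
\]
Then $\rho(f^nx,f^ny)\le e^{\chi|n|+\sqrt{|n|}}\rho(x,y)$, so $f$ has rate $\chi$. For $n\ge1$, put $m_n=\lfloor(\log c_n)/(\nu\chi)\rfloor$ and $\xi_n(x)=x_{-n-m_n}$.

If $\chi=0$, let $f$ be the dyadic odometer on $X=\{-1,1\}^\N$, with
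\[
\rho(x,y)=\max\big\{c_n^{-1/\nu}e^{-\sqrt n}:x_n\ne y_n\big\}\qquad(x\ne y).
\]
Then $f$ is an isometry. For $n\ge1$, put $\xi_n(x)=x_n$.

In both cases $\mu$ is the uniform product measure, and we set $\xi_0=1$. The functions $\xi_n$, $n\ge1$, are distinct coordinates. For every $\epsilon>0$ we have
\begin{equation}\label{xi}
|\xi_n(f^nx)-\xi_n(f^ny)|\le C_\epsilon c_ne^{\epsilon n}\rho(x,y)^\nu ;
\end{equation}
for the shift this uses $\xi_n(f^nx)=x_{-m_n}$ and $\sqrt{m_n}=o(n)$. By~\eqref{hc}, if $x$ and $y$ differ exactly in the coordinate $\xi_n$, then
\begin{equation}\label{flip}
\rho(x,y)^\theta\le Ch_ne^{-\theta\sqrt n}.
\end{equation}
We shall also use the following fact. If $\mu(Z)>0$, then for all but finitely many coordinates, $Z$ contains two points that differ exactly in that coordinate. To see this, approximate $Z$ to within $\mu(Z)/3$ by a set depending on finitely many coordinates. Flipping any other coordinate preserves both $\mu$ and the approximating set, so $Z$ meets its image under the flip.

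\medskip
\textsl{Step 2 -- The case $\beta_i=\theta$:}
Let $(e_n)_{n\ge0}$ be the standard basis of $\ell^2$, and define
\[
Se_n=\frac{B_{n+1}}{B_n}e_{n+1},\qquad A_0=S+e^\lambda\langle\cdot,e_0\rangle e_0,\qquad U(x)e_n=\xi_n(x)e_n .
\]
The vector $h=\sum h_ne_n$ satisfies $A_0h=e^\lambda h$, and $A_0$ agrees with $S$ on the invariant complement $e_0^\perp$. The operator $S$ is $e^\kappa$ times an isometry if $\kappa$ is finite, and is compact and quasinilpotent otherwise.

Let $A(x)=U(fx)A_0U(x)$. Each $U(x)$ is an isometric involution, so $\cA(x,n)=U(f^nx)A_0^nU(x)$. This cocycle has index of compactness $\kappa$, and $\lambda$ is its only exponent above $\kappa$. The corresponding projection is $\langle\cdot,e_0\rangle w(x)$, where $w(x)=U(x)h$.

We check (S) and (S$^*$) on finitely supported vectors. We have $A_0^ne_0=\sum_{l=0}^ne^{\lambda(n-l)}B_le_l$, and $A_0^ne_k=(B_{n+k}/B_k)e_{n+k}$ for $k\ge1$. Thus, for fixed $k$,
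\[
\cA(x,n)e_k=\sum_{l=0}^{n+k}\alpha_{n,l}\,\xi_k(x)\xi_l(f^nx)e_l,\qquad0\le\alpha_{n,l}\le C_ke^{\lambda(n-l)}B_l .
\]
Since $-k\le n-l\le n$, we have $\rho(f^{n-l}x,f^{n-l}y)\le C_k\rho_n(x,y)$. By~\eqref{xi}, the values of $\xi_k\cdot(\xi_l\circ f^n)$ at $x$ and $y$ differ by at most $C_{k,\epsilon}c_le^{\epsilon n}\rho_n(x,y)^\nu$. Also,
\[
e^{\lambda(n-l)}B_lc_l=e^{\lambda(n-l)+\omega l}\le C_ke^{\omega n}.
\]
Summing over $l$ gives (S). Next,
\[
\cA(x,n)^*e_k=\xi_k(f^nx)U(x)(A_0^*)^ne_k .
\]
The vector $(A_0^*)^ne_k$ lies in the span of $e_0,\ldots,e_k$ and has norm at most $Ce^{\lambda n}$. Since $\xi_0,\ldots,\xi_k$ are $\nu$-H\"older, (S$^*$) follows.

Let $\ell=\sum_n(n+1)^{-1}\langle\cdot,e_n\rangle$. If $x$ and $y$ differ exactly in the coordinate $\xi_n$, then~\eqref{flip} gives
\[
\frac{|\ell(w(x))-\ell(w(y))|}{\rho(x,y)^\theta}=\frac{2h_n}{(n+1)\rho(x,y)^\theta}\ge\frac{e^{\theta\sqrt n}}{C(n+1)}.
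\]
By Step 1, this ratio is unbounded on every set of positive measure.

\medskip
\textsl{Step 3 -- The case $\beta_i<\theta$:}
Now $\chi>0$, the gap $g=\lambda-\lambda_{i+1}$ is finite, and $\beta_i=g/\chi$. Over the shift, take the $\nu$-H\"older generator
\[
A(x)=e^\lambda\begin{pmatrix}1&0\\e^{-g}x_0&e^{-g}\end{pmatrix}.
\]
It satisfies (S) and (S$^*$) by Lemma~\ref{gen}. The vertical line has exponent $\lambda_{i+1}$. Let $u(x)=\sum_{n\ge1}e^{-gn}x_{-n}$ and $w(x)=(1,u(x))$. Then $A(x)w(x)=e^\lambda w(fx)$. If $x$ and $y$ differ exactly in the coordinate $-n$, then
\[
|u(x)-u(y)|=2e^{-gn}=2e^{\beta_i\sqrt n}\rho(x,y)^{\beta_i}.
\]
Again by Step 1, $u$ is not $\beta_i$-H\"older on any set of positive measure.
\end{proof}

Since (S) implies (W) with $\cF=\cB^*$, these examples show that parts (1), (2) and (4) of Theorem~\ref{main} are optimal. For part (3), pass to their adjoint cocycles over $f^{-1}$, whose slow spaces are $(\ran P_i(x))^\perp$.

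The distinction between the parts of Theorem~\ref{main} is also necessary. Over the shift, let $w(x)=e_0+\sum_{n\ge1}n^{-1}x_ne_n$ and $A(x)=\langle\cdot,e_0\rangle w(fx)$. Then $\cA(x,n)=\langle\cdot,e_0\rangle w(f^nx)$ for $n\ge1$, so (S$^*$) and (W) hold for finitely supported functionals. Flipping $x_n$ moves $w(x)$ by $2/n$. Hence $E_1(x)=\R w(x)$ is not H\"older, with any exponent, on any set of positive measure.

\section{Cocycles of transfer operators}\label{transfer}

Let $M$ be a closed connected Riemannian manifold with distance $d_M$ and volume $m$, and let $f$ have rate $\chi$. Given maps $T_x\colon M\to M$, write $T_x^n=T_{f^{n-1}x}\circ\cdots\circ T_x$.

The matrix coefficients of the transfer operator cocycle are correlation functions, so (W) can be verified without reference to the norm of $\cB$. In particular, the next result allows anisotropic spaces of distributions.

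\begin{theorem}\label{dist}
Let $\cB$ be a separable Banach space, continuously embedded in the distributions on $M$, in which $C^\infty(M)$ is dense. Let $\cA$ be a strongly measurable quasi-compact cocycle on $\cB$ satisfying~\eqref{int} and
\[
\langle\cA(x,n)\phi,\psi\rangle=\int_M\phi\cdot(\psi\circ T_x^n)\,dm\qquad\text{for }\phi,\psi\in C^\infty(M).
\]
Suppose that every $T_x$ is $e^\omega$-Lipschitz, where $\omega\ge\max\{0,\lambda_1\}$, and that
\[
\sup_{z\in M}d_M(T_xz,T_yz)\le C\rho(x,y)^\nu.
\]
Then for $\beta<\beta_i$ there are compact sets of arbitrarily large measure on which all of the functions $x\mapsto\langle P_i(x)\phi,\psi\rangle$, with $\phi,\psi\in C^\infty(M)$, are $\beta$-H\"older.
\end{theorem}

\begin{proof}
By induction, $d_M(T_x^nz,T_y^nz)\le Cne^{\omega n}\rho_n(x,y)^\nu$. So (W) holds with $\cV=\cF=C^\infty(M)$, and Theorem~\ref{main}(1) applies.
\end{proof}

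On Sobolev spaces we obtain H\"older continuity in the operator norm, and the maps may be discontinuous. Fix $1<p<\infty$, and let $H^s=H^s_p(M)$ be the Bessel potential space. Spaces of this kind are used for random piecewise expanding maps in~\cite[Section 3]{GTQ}.

\begin{theorem}\label{sob}
Let $T_x$ be nonsingular measurable maps of $M$, with transfer operators $\cL_x$, such that
\[
\int_Md_M(T_xz,T_yz)\,dm(z)\le C\rho(x,y)^\nu .
\]
Let $0\le s_0<s<s_1$, and suppose that the operators $\cL_x$ are uniformly bounded on $H^{s_0}$ and on $H^{s_1}$. Then $x\mapsto\cL_x$ is bounded and strongly continuous on $H^s$. If the cocycle is quasi-compact on $H^s$, then each $P_i$ is H\"older continuous in the operator norm of $H^s$ on compact sets of arbitrarily large measure. The spaces $E_i$ and $F_{i+1}$ are also H\"older continuous on such sets. The exponents do not depend on the sets.
\end{theorem}

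\begin{proof}
Boundedness on $H^s$ follows by complex interpolation. Let $p'$ be conjugate to $p$. For $\phi\in L^p$ and $\psi\in C^1$, H\"older's inequality and the boundedness of $d_M$ give
\[
|\langle(\cL_x-\cL_y)\phi,\psi\rangle|\le\|\psi\|_{C^1}\int_M|\phi(z)|\,d_M(T_xz,T_yz)\,dm(z)\le C\|\psi\|_{C^1}\|\phi\|_{L^p}\rho(x,y)^{\nu/p'}.
\]
Fix $q>1+\dim M$, so that $H^q_{p'}(M)\subset C^1(M)$. By duality, $x\mapsto\cL_x$ is H\"older continuous with values in $L(L^p,H^{-q})$.

Now let $(a,b)$ be $(s,s_1)$ or $(s_0,s)$. We apply the interpolation inequality
\[
\|u\|_{H^a}\le C\|u\|_{H^{-q}}^\vartheta\|u\|_{H^b}^{1-\vartheta},\qquad\vartheta=\frac{b-a}{b+q},
\]
to $u=(\cL_x-\cL_y)\phi$. It shows that $x\mapsto\cL_x$ is bounded and H\"older continuous with values in $L(H^b,H^a)$. Strong continuity on $H^s$ follows because $H^{s_1}$ is dense. By Lemma~\ref{gen}, (S) and (S$^*$) hold with the smaller of the two exponents and some $\omega$. Theorem~\ref{main} completes the proof.
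\end{proof}

We do not claim that the resulting exponents are optimal for any particular family of maps.

\section{Compact cocycles and the space $E_\infty$}\label{compact}

For a compact cocycle with infinitely many exponents, let $E_\infty(x)=\bigcap_iF_{i+1}(x)$ be the space of vectors with exponent $-\infty$. It is the one member of the splitting whose H\"older continuity is not decided in~\cite[Theorem 6]{DF}. No smoothness of the generator can secure it.

\begin{theorem}\label{infty}
Let $f$ be an irrational rotation of $X=\R/\Z$. There is a real analytic map $A$ from $X$ to the compact operators on a Hilbert space such that
\[
d(E_\infty(x),E_\infty(y))\ge\sqrt3/2\qquad\text{whenever }0<\rho(x,y)\le1/6 .
\]
In particular, $E_\infty$ is not continuous on any set of positive measure.
\end{theorem}

\begin{proof}
In the $j$th summand of the Hilbert sum $\bigoplus_{j\ge1}\R^2$, let $u_j(x)=(\cos2\pi jx,\sin2\pi jx)$. Define
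\[
A(x)=\sum_{j\ge1}e^{-j^2}\langle\cdot,u_j(x)\rangle u_j(fx).
\]
The series converges in norm, locally uniformly for complex $x$. Hence $A$ is analytic and takes compact values. We have
\[
\cA(x,n)=\sum_{j\ge1}e^{-nj^2}\langle\cdot,u_j(x)\rangle u_j(f^nx)\qquad(n\ge1).
\]
Thus $\lambda_j=-j^2$, and $E_\infty(x)$ is the orthogonal complement of $\{u_j(x):j\ge1\}$. Looking at the $j$th summand, we see that
\[
d(E_\infty(x),E_\infty(y))\ge|\sin2\pi j(x-y)|\qquad\text{for every }j.
\]
If $0<\rho(x,y)\le1/6$, then $j\rho(x,y)\in[1/6,1/3]$ for some $j$, which gives the stated bound. The last assertion follows because a set of positive measure contains a nonisolated point.
\end{proof}

\end{document}
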